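\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\rufp}{\textsc{Round-UFP}\xspace}
\newcommand{\rsap}{\textsc{Round-SAP}\xspace}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\LP}{\mathit{LP}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}

\title{Asymptotic Approximation Schemes for \rufp and \rsap\\ under Resource Augmentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \rufp and \rsap, every job has a demand and a subpath of a capacitated path, and the
jobs must be distributed over as few copies (rounds) of the path as possible. In \rsap
each job must also receive a contiguous range of the capacity. Both problems generalize
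\textsc{Bin Packing}, but neither has an asymptotic approximation scheme unless
$\mathrm{P}=\mathrm{NP}$. If the capacities may be exceeded by a factor $1+\delta$, the
best known ratio was $O(\log\log\frac1\delta)$ in general and $2+\eps$ for uniform
capacities.

We show that an arbitrarily small resource augmentation removes this hardness. For both
problems and for arbitrary capacities, we compute in time
$f(\eps)\cdot\mathrm{poly}(\text{input size})$ a packing into $(1+\eps)\OPT+O_\eps(1)$
rounds that exceeds the capacities by a factor of at most $1+\eps$. The result follows
from a rounding theorem for the configuration LP of interval packing problems with
constantly many sizes. Without augmentation, we obtain asymptotic approximation schemes
for bounded integral capacities and an asymptotic ratio of $1.692$ for uniform capacities.
\end{abstract}

\section{Introduction}

The unsplittable flow problem on a path (UFP) and the storage allocation problem (SAP)
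ask for a most profitable set of jobs that can share one resource over time. In \rufp and
\rsap all jobs have to be served, and we pay for the number of copies of the resource.
They are to UFP and SAP what \textsc{Bin Packing} is to \textsc{Knapsack}.

The input of both problems is a path in which each edge $e$ has a capacity
$c_e\in\mathbb N$, together with $n$ jobs. Job $j$ has a subpath $P_j$ and a demand
$d_j\in\mathbb N$ that is at most its \emph{bottleneck} $b_j:=\min_{e\in P_j}c_e$. In
\rufp, a \emph{round} is a set of jobs whose total demand on each edge $e$ is at most
$c_e$. In \rsap, each job of a round also needs a height $h_j\ge0$ with $h_j+d_j\le b_j$,
and jobs that share an edge must have disjoint intervals $[h_j,h_j+d_j)$. We want to
partition the jobs into the minimum number $\OPT$ of rounds. An algorithm with
\emph{$(1+\delta)$-resource augmentation} may use the capacities $(1+\delta)c_e$, while
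$\OPT$ still refers to the original ones.

If the edges are time slots, \rufp is the problem of placing requests with known start
and end times on identical servers. For uniform capacities it is also called temporal bin
packing~\cite{DFI}. \rsap is the version in which the resource is memory or spectrum and
has to be allocated contiguously.

Following earlier work~\cite{EGGKNP,Pal,JKR}, Kar, Khan, and Wiese~\cite{KKW} gave the
best published guarantees for both problems. Their ratio is $O(\log\log n)$ for arbitrary
capacities, and $O(\log\log\frac1\delta)$ with $(1+\delta)$-resource augmentation. Under
the no-bottleneck assumption (NBA), which says that $\max_jd_j\le\min_ec_e$, they obtain
$12$ for \rufp and asymptotically $16+\eps$ for \rsap. For uniform capacities they obtain
asymptotically $2+\eps$. They also prove that neither problem has an asymptotic
polynomial-time approximation scheme (APTAS) unless $\mathrm P=\mathrm{NP}$, even for
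uniform capacities. Their reduction relies on demands that add up to the capacity exactly.
It leaves open whether the problems stay hard once a little slack is allowed.

\subsection{Our Contributions}

We show that they do not. For every $\eps>0$, for both \rufp and \rsap, and for arbitrary
capacities, we compute a packing into
\[
(1+\eps)\,\OPT+O_\eps(1)\quad\text{rounds with capacities}\quad(1+\eps)\,c_e
\]
(Theorem~\ref{thm:main}). The algorithm is deterministic, and its running time is a
function of $\eps$ times a fixed polynomial. By the lower bound of~\cite{KKW}, the
augmentation cannot be omitted. To our knowledge, no such scheme was known even for \rufp
with uniform capacities.

The main ingredient is a rounding theorem (Theorem~\ref{thm:rounding}). It says that for
constantly many job sizes the configuration LP has asymptotic integrality gap~$1$. For
\textsc{Bin Packing} this holds because jobs of equal size are interchangeable. Here jobs
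of equal size differ in their paths, and two obstacles arise.

The first obstacle is that we cannot simply round the endpoints of the paths. A job hands
its space over to later jobs, which hand it over to others, so a small change can disturb
a long chain of jobs. In Section~\ref{sec:prolong} we show how to repair the damage. We
break the chains after constantly many steps and push all handovers to the right, onto a
grid. Then we reassign the jobs by linear grouping on their start vertices. Grouping on
the start of a job perturbs its end, so we let the grid become rapidly coarser from left
to right. In this way every error is absorbed further along the path.

The second obstacle is that the jobs on one edge can have many different length scales,
and we cannot pay a rounding error for each of them. In Section~\ref{sec:slots} we peel
off the jobs in constantly many stages. In each stage, the longest jobs have small load.
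We move them to spare rounds and keep the space that they would have occupied as a
reserve. This reserve takes the place of the spare rounds in the next stage, so the spare
rounds are paid for only once.

In Section~\ref{sec:general} we reduce both problems with arbitrary capacities to the
rounding theorem. Section~\ref{sec:exact} gives two consequences that need no
augmentation. Table~\ref{tab} lists the results. Our additive constant and the dependence
of the running time on $\eps$ are of tower type. We do not improve the ratio for
arbitrary capacities without augmentation.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|l|}
\hline
\textbf{Problem}&\textbf{Edge capacities}&\textbf{Previous ratio}&\textbf{New ratio}\\
\hline
both&general, with r.a.&$O(\log\log\frac1\delta)$ \cite{KKW}&$1+\eps$\\
\rufp&NBA, with r.a.&$12$ \cite{KKW}&$1+\eps$\\
\rsap&NBA, with r.a.&$16+\eps$ \cite{KKW}&$1+\eps$\\
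both&uniform, with r.a.&$2+\eps$ \cite{KKW}&$1+\eps$\\
both&bounded integers&$O(1)$ \cite{JKR,MW15}&$1+\eps$\\
both&uniform&$2+\eps$ \cite{KKW}&$1.692$\\
\hline
\end{tabular}
\caption{Asymptotic approximation ratios. Here r.a.\ means $(1+\delta)$-resource
augmentation for an arbitrary fixed $\delta>0$.}
\label{tab}
\end{table}

\subsection{Other Related Work}

\textsc{Bin Packing} has an APTAS~\cite{FL}. Two-dimensional geometric bin packing and
vector bin packing have none, but both have approximation schemes under resource
augmentation~\cite{BCKS,BEK}. In those problems the dimension is fixed, whereas a job in
\rufp interacts with arbitrarily many edges. Among the profit versions, UFP has a
PTAS~\cite{GMW}, and SAP has a $(2+\eps)$-approximation~\cite{MW15} with improvements for
uniform capacities and under resource augmentation~\cite{MW20}. Online versions of \rufp
are studied in~\cite{AE,EEL,JKR}.

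We use several known ideas. Linear grouping is due to Fernandez de la Vega and
Lueker~\cite{FL}, and shifting is due to Baker~\cite{Baker} and to Hochbaum and
Maass~\cite{HM}. Peeling intervals in layers goes back to Kierstead and
Trotter~\cite{KT}. Buchsbaum et al.~\cite{BKKRT} group the jobs through a common point by
both of their endpoints, and we use their theorem on small jobs as a black box. Flow
formulations of configuration LPs are standard~\cite{VdC}. Separating the scales of the
capacities by resource augmentation appears in~\cite{GMWZ,MW20,KKW}.
Section~\ref{sec:exact} uses the harmonic weights of Lee and Lee~\cite{LL}, in the spirit
of Caprara~\cite{Caprara}.

\section{Preliminaries}

We identify a subpath with its set of edges. Its \emph{interior} vertices are its vertices
other than its two endpoints. For a family of weighted subpaths, the \emph{load on $e$} is
the total weight of the members that use $e$. The \emph{load} of the family is the maximum
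over all edges.

\begin{lemma}\label{lem:cut}
Suppose that the vertices of a subpath carry nonnegative masses of total at most $w$, and
let $w_0>0$. We can cut the subpath into at most $w/w_0+1$ pieces, each with mass at most
$w_0$ on its interior vertices.
\end{lemma}
\begin{proof}
Going from left to right, make each piece as long as possible. For every piece but the
last, its interior vertices and its right endpoint together have mass more than $w_0$.
These vertex sets are disjoint.
\end{proof}

The next lemma is standard; part (c) is the equitable coloring of de Werra~\cite{deWerra}.

\begin{lemma}\label{lem:tu}
Consider a finite family of subpaths, of which $n_e$ use the edge $e$.
\begin{enumerate}
\item[(a)] Let weights in $[0,1]$ have load at most $u_e\in\mathbb Z$ on each edge $e$.
Then they are a convex combination of subfamilies with at most $u_e$ members on each $e$.
\item[(b)] Nonnegative weights of load at most $\lambda$ are a nonnegative combination of
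edge-disjoint subfamilies, with coefficients that sum to $\lambda$.
\item[(c)] For every $q\in\mathbb N$, we can split the family in polynomial time into $q$
parts with at most $\lceil n_e/q\rceil$ members each on every edge $e$.
\end{enumerate}
\end{lemma}
\begin{proof}
Interval matrices are totally unimodular. This gives (a), and (b) follows by dividing by
$\lambda$. For (c), the constant vector $1/q$ shows that some subfamily has between
$\lfloor n_e/q\rfloor$ and $\lceil n_e/q\rceil$ members on every $e$. Take it as one part
and continue with $q-1$.
\end{proof}

\begin{theorem}[\cite{BKKRT}]\label{thm:dsa}
There are an absolute constant $c_0$ and a polynomial-time algorithm with the following
property. Let $\eps\in(0,1)$, and let jobs be given whose demands are at most $\eps^7L$
and have load at most $L$. The algorithm computes heights such that jobs sharing an edge
get disjoint intervals, all contained in $[0,(1+c_0\eps)L]$.
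\end{theorem}

\paragraph{Slot systems.}
We treat both problems in one model. A \emph{slot system with parameter $\kappa$} has at
most $\kappa$ \emph{modes}, which are partitioned into \emph{classes}. For each edge $e$ it
has a nonempty family $\F_e$ of multisets of modes, called \emph{feasible at $e$}. We
require that
\begin{itemize}
\item every feasible multiset has at most $\kappa$ elements;
\item each $\F_e$ is closed under taking sub-multisets;
\item for any two edges, one of the two families contains the other.
\end{itemize}
There are at most $\kappa^*:=(\kappa+1)^\kappa$ multisets of size at most $\kappa$, and
hence at most $\kappa^*$ distinct families $\F_e$. In \rufp a mode will be a demand. In
\rsap it will be a demand together with a height.

A \emph{slot} is a subpath together with a mode. A \emph{layout} is a multiset of slots
such that, for each edge $e$, the modes of the slots that use $e$ are feasible at $e$.
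Shortening, splitting, or deleting a slot turns a layout into a layout.

An \emph{item} $j$ has a subpath $P_j$ and a class. A slot can \emph{serve} $j$ if its mode
is in the class of $j$ and its path contains $P_j$. We always assume that each class has a
\emph{base mode} $\mu$ such that $\{\mu\}$ is feasible at every edge used by an item of
that class.

Let $I$ be a set of items with weights $y\ge0$. A \emph{fractional packing} of $(I,y)$ is
a finite list of layouts with nonnegative coefficients, in which each slot is labeled with
at most one item that it can serve. Several slots of a layout may have the same label. The
\emph{mass} of a slot is the coefficient of its layout, and the slots labeled $j$ must have
total mass at least $y_j$. We write $\LP(I,y)$ for the minimum sum of the coefficients. We
can always make a fractional packing \emph{tight}: every slot has a label and the same path
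as its label, and the slots labeled $j$ have mass exactly $y_j$. Clearly $\LP$ is
subadditive and positively homogeneous in $y$.

\begin{lemma}\label{lem:load}
If $(I,y)$ has load $\lambda$, then $\lambda/\kappa\le\LP(I,y)\le\kappa\lambda$.
\end{lemma}
\begin{proof}
A layout has at most $\kappa$ slots on any edge. For the upper bound, apply
Lemma~\ref{lem:tu}(b) to each class and use its base mode.
\end{proof}

Let $x\in[0,1]^I$. An \emph{integral packing} of $(I,x)$ is a list of layouts together with
an assignment of each item with $x_j>0$ to a slot that can serve it. The items in one slot
must have load less than $1+x^{\max}$, where $x^{\max}$ is the largest weight in their
class. Thus, if a class has only weights $0$ and $1$, the items in one of its slots are
edge-disjoint. If a class has only tiny weights, its slots are only slightly overfull.

\section{Prolonging Items in a Fractional Packing}\label{sec:prolong}

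In this section we show that we can prolong items at little cost, provided that they pass
through constantly many given edges and that the added parts have small load.

\begin{lemma}\label{lem:prolong}
For all $\kappa,N\in\mathbb N$ and $\alpha\in(0,1)$ there is a computable
$\eta=\eta(\kappa,N,\alpha)\in(0,1)$ with the following property. Let $\LP(I,y)\le r$ and
let $Z$ be a subpath. Suppose that each item is either \emph{fixed} or \emph{movable}, and
that some movable items are \emph{marked} and have a \emph{target} subpath
$P_j^+\supseteq P_j$, such that
\begin{enumerate}
\item[(i)] all movable items and all targets lie in $Z$;
\item[(ii)] at most $N$ interior vertices of $Z$ are endpoints of fixed items;
\item[(iii)] there is a set of at most $N$ edges that meets every marked item;
\item[(iv)] for each edge $e$, the marked items with $e\in P_j^+\setminus P_j$ weigh at
most $\eta r$.
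\end{enumerate}
Let $I^+$ be obtained by replacing the path of each marked item by its target. Then
$y=y'+y''$ with $y',y''\ge0$, where $\LP(I^+,y')\le r$, the weights $y''$ vanish on the
fixed items, and $(I^+,y'')$ has load at most $\alpha r$.
\end{lemma}

\begin{proof}
Take a tight fractional packing of $(I,y)$ whose coefficients sum to at most $r$. Slots are
fixed, movable, or marked according to their labels. We will modify the packing without
changing the sum of the coefficients, and \emph{drop} some movable slots. The dropped mass
defines $y''$.

\medskip\noindent\emph{Step 1: constantly many blocks per layout.}
Let $G:=\lceil5\kappa/\alpha\rceil$ and consider one layout. A slot \emph{crosses} its
interior vertices. Let $V_0$ consist of the endpoints of $Z$ and the vertices in (ii).
\emph{Layer $1$} consists of the marked slots and the movable slots that cross a vertex of
$V_0$. For $t\ge1$, let $V_t$ be $V_{t-1}$ together with the endpoints of the slots in
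layer $t$. Layer $t+1$ consists of the movable slots that cross a vertex of $V_t$ and are
in no earlier layer. At most $\kappa$ slots cross any vertex, and at most $\kappa N$ slots
are marked. Hence $|V_t|\le(N+2)(4\kappa+1)^t$.

Replace the layout by $G$ copies, each with a $1/G$ fraction of its coefficient. In copy
$t\in\{1,\dots,G\}$, drop layer $t+1$. Each slot is dropped in at most one copy. So, over
all layouts, the dropped slots have load at most $\kappa r/G\le\alpha r/5$.

In copy $t$, call the slots of layers $1,\dots,t$ the \emph{skeleton}, and call the
subpaths between consecutive vertices of $V_t$ \emph{segments}. Every other remaining
movable slot lies inside a segment, and we regard it as part of that segment. A fixed slot
or skeleton slot that meets a segment contains it. The multiset of the modes of these slots
is the \emph{background} of the segment.

A \emph{block} is a skeleton slot or a segment, and its mass is the coefficient of its
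layout. The \emph{kind} of a skeleton slot is its class, and the kind of a segment is its
background. There are at most $\kappa+\kappa^*$ kinds. Each layout has at most
$N_1:=(\kappa+1)(N+2)(4\kappa+1)^G$ blocks, and a block has at most $\kappa$ slots on any
edge.

\medskip\noindent\emph{Step 2: the grid.}
Give each vertex of $Z$ the total mass of the blocks that start there. These masses sum to
at most $N_1r$. Let $\gamma:=\alpha/(5\kappa)$. Using Lemma~\ref{lem:cut}, and cutting also
at $V_0$, divide $Z$ into \emph{coarse} pieces $C_1,\dots,C_M$, from left to right, each
with mass at most $\gamma r$ on its interior vertices. Here $M\le M_0:=N+1+N_1/\gamma$.

We now divide $C_g$ into \emph{fine} pieces, for $g=M,M-1,\dots,1$ in this order. Let $m_g$
be one plus the number of fine pieces in $C_{g+1},\dots,C_M$, and put
\[
\delta_g:=\frac{\gamma}{M_0(\kappa+\kappa^*)\,m_g}.
\]
Cut $C_g$ into pieces with mass at most $\delta_gr$ on their interior vertices. Cut each of
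these again before every edge whose family $\F_e$ is strictly smaller than the families of
all earlier edges of the piece. Then the first edge of a fine piece has the smallest family
in that piece. Moreover, $C_g$ has at most $\kappa^*(N_1/\delta_g+1)$ fine pieces. By
induction on $M-g$, the total number of fine pieces is at most a constant $M_1$ that
depends only on $\kappa,N,\alpha$. Their endpoints are the \emph{grid vertices}.

Let $\varphi(v)$ be the first grid vertex at or to the right of $v$. The \emph{place} of a
block from vertex $a$ to vertex $b$ is the possibly empty path from $\varphi(a)$ to
$\varphi(b)$ in the layout of that block. For an edge $e$ of $Z$, let $\bar e$ be the first
edge of the fine piece containing $e$. Then
\begin{equation}\label{eq:place}
\text{$e$ lies in the place of a block if and only if the block uses $\bar e$.}
\end{equation}
Likewise a fixed slot uses $e$ if and only if it uses $\bar e$, since $V_0$ consists of
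grid vertices.

\medskip\noindent\emph{Step 3: assigning blocks to places.}
A block that starts at an endpoint of a coarse piece is contained in its own place, and we
assign it there. We drop every block that starts and ends at interior vertices of the same
$C_g$. For each $g$ these blocks lie in $C_g$ and have mass at most $\gamma r$. So their
slots have load at most $\kappa\gamma r=\alpha r/5$.

Every other block starts at an interior vertex of some $C_g$ and ends at a vertex $b$ at or
beyond the right endpoint of $C_g$. Collect these blocks, from all layouts, into
\emph{bundles} according to $g$, their kind, and $\varphi(b)$. There are at most
$(\kappa+\kappa^*)m_g$ bundles for a given $g$.

Sort a bundle by start vertices. Starting at $0$, represent its blocks by consecutive
half-open real intervals whose lengths are their masses. Drop the portion at positions
below $\delta_gr$. Assign the portion at position $u\ge\delta_gr$ to the place of the block
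at position $u-\delta_gr$. Over all bundles this drops mass at most $\gamma r$, and hence
load at most $\alpha r/5$.

We claim that each block is contained in the place it is assigned to. For the right end
this holds because $\varphi(b)$ is common to the bundle. For the left end, let $a'\le a$ be
the start vertices at positions $u-\delta_gr$ and $u$, and suppose that $a<\varphi(a')$.
Then $a'$ and $a$ are interior to the same fine piece. The blocks at the positions in
$[u-\delta_gr,u]$ all start in the interior of this piece, and they have mass more than
$\delta_gr$. This contradicts the choice of the fine pieces.

Each place receives mass at most the coefficient of its layout. By splitting each layout
into finitely many copies, we may assume that each place receives one block or nothing.

\medskip\noindent\emph{Step 4: the new layouts.}
Keep the fixed slots. If the place of a skeleton slot receives a block, turn the place into
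a slot with the mode of that skeleton slot and the label of the received block. This is
allowed because the two have the same class. If the place of a segment receives a segment,
insert the slots of the received segment with their own paths, modes, and labels.

We check that the result is a layout. Outside $Z$ nothing changes. Let $e$ be an edge of
$Z$. By \eqref{eq:place}, $e$ lies in the place of exactly one segment $S$, namely the one
that contains $\bar e$. Also by \eqref{eq:place}, the modes of the fixed slots and of the
new skeleton slots on $e$ form a sub-multiset of the background of $S$. This background is
feasible at $\bar e$, and hence at $e$. The only other slots on $e$ come from a segment
$S'$ that contains $e$ and was assigned to the place of $S$. These slots together with the
background of $S'$ were feasible at $e$ in the old layout of $S'$, and $S'$ has the same
background as $S$.

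Finally, drop each portion of a marked slot whose target is not contained in the place it
was assigned to. For such a slot, $P_j^+\setminus P_j$ contains an edge incident to a grid
vertex. By (iv), this drops mass at most $2(M_1+1)\eta r$. Measuring all dropped marked
slots on their targets instead of their paths adds at most $\eta r$ to the load, again by
(iv). With $\eta:=\alpha/(5(2M_1+3))$, the total dropped load is at most $\alpha r$.
\end{proof}

\section{Algorithm for Slot Systems}\label{sec:slots}

Fix $\kappa,q\in\mathbb N$ and $\eps\in(0,1)$. The parameter $q$ is needed only in
Section~\ref{sec:general}, and the reader may think of $q=1$. We are given a slot system
with parameter $\kappa$, items $I$ with positive weights $y$, and a number
$r\ge\LP(I,y)$. By Lemma~\ref{lem:load} the load is at most $\kappa r$. Define
\[
\theta:=\frac\eps\kappa,\quad R:=\Big\lceil\frac\kappa\theta\Big\rceil,\quad
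\beta:=\frac{\theta}{(q+1)R},\quad B:=\frac{6\theta}{\beta}+1,\quad
A:=\Big\lceil\frac{8\kappa^2BR}{\eps}\Big\rceil,\quad\alpha:=\frac{\eps}{4\kappa R}.
\]
For $s=1,\dots,R$, in this order, define
\[
N_s:=A\Big(1+2\sum_{t<s}\Gamma_t\Big),\qquad\eta_s:=\eta(\kappa,N_s,\alpha),\qquad
\Gamma_s:=\kappa+\kappa\big(4B\lceil4\kappa/\eta_s+1\rceil\big)^2,
\]
and let $\Gamma:=\sum_s\Gamma_s$. All of these depend only on $\kappa$, $q$, and $\eps$.

\subsection{Long items and middle items}

We proceed in $R$ stages. At the start of stage $s$ we have a partition $\W_s$ of the path
into \emph{windows} and a set $I_s$ of items, each contained in a window. Initially
$I_1=I$, and the whole path is the only window.

In stage $s$, we cut each window from left to right into \emph{sections}. Let $f$ be its
first edge that is not yet covered. The next section is the longest subpath $S$ of the
window that starts with $f$ and is contained in items of $I_s$ of total weight at least
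$\theta r$. If there is no such subpath, the section is $\{f\}$. The first edge of a
section is its \emph{head}. An item of $I_s$ is \emph{long} if it uses at least two heads.

By construction, the items of $I_s$ that use two given consecutive heads weigh less than
$\theta r$. A long item that meets the $i$-th section uses the heads $i-1$ and $i$, or $i$
and $i+1$, or $i+1$ and $i+2$. So the long items that meet a section weigh less than
$3\theta r$. Put the weight of each long item on both of its endpoints. By
Lemma~\ref{lem:cut}, we can cut each section into at most $B$ pieces with mass at most
$\beta r$ on their interior vertices. These pieces form $\W_{s+1}$, and their first edges
are the \emph{anchors} of stage $s$.

An item of $I_s$ that uses an anchor and is not long is a \emph{middle item} of stage $s$.
The items of $I_s$ that use no anchor form $I_{s+1}$. Each of them lies in a window of
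$\W_{s+1}$.

\begin{lemma}\label{lem:stages}
\begin{enumerate}
\item[(a)] The long items of stage $s$ have load less than $3\theta r$. Those that meet a
given window of $\W_{s+1}$ without containing it weigh at most $\beta r$.
\item[(b)] A middle item of stage $s$ meets at most $2B$ windows of $\W_{s+1}$.
\item[(c)] Every item is a long item or a middle item of some stage.
\end{enumerate}
\end{lemma}
\begin{proof}
An item that meets a window without containing it has an endpoint in its interior. This
and the discussion above give (a). A middle item uses at most one head, so it meets at most
two sections. This gives (b).

For (c), let $e$ lie in the section $S$, and note that the head of $S$ is an anchor. Either
items of weight at least $\theta r$ contain $S$, or $S=\{e\}$. So stage $s$ decreases the
load on $e$ by at least $\theta r$ or makes it zero. Since $R\theta\ge\kappa$, the set
$I_{R+1}$ is empty.
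\end{proof}

\subsection{An instance with constantly many items on each edge}

A middle item of stage $s$ that meets a window of $\W_{s+1}$ uses the anchor of this window
or of the next one. So these items weigh at most $2\kappa r$. By Lemma~\ref{lem:cut}, we
can cut the window into at most $4\kappa/\eta_s+1$ \emph{cells} such that the middle items
of stage $s$ with an endpoint in the interior of a given cell weigh at most $\eta_sr$.

Two middle items of stage $s$ have the same \emph{type} if they have the same class, the
same first cell, and the same last cell. For a type $X$, let $P_X$ be the union of the
paths of its items.

\begin{lemma}\label{lem:types}
\begin{enumerate}
\item[(a)] The items of a type $X$ have a common edge. Hence $P_X$ is a subpath, and it
meets the same windows of $\W_{s+1}$ as each item of $X$.
\item[(b)] For each edge $e$, the middle items $j$ of stage $s$ with
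$e\in P_X\setminus P_j$, where $X$ is the type of $j$, weigh at most $\eta_sr$.
\item[(c)] A window of $\W_{s+1}$ meets $P_X$ for at most $\Gamma_s-\kappa$ types $X$ of
stage $s$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every middle item uses the first edge of its last cell. This is clear if it meets two
cells. Otherwise it holds because the item uses an anchor. This proves (a). In (b), item
$j$ meets the cell of $e$ without containing it, so it has an endpoint in the interior of
that cell. In (c), the first and the last cell of $X$ lie in a fixed range of at most $4B$
windows, by Lemma~\ref{lem:stages}(b).
\end{proof}

We define a new instance $(I^*,y^*)$ with two sorts of items for each stage $s$.
\begin{itemize}
\item For each type $X$ there is one item with path $P_X$ and with the class and the total
weight of $X$.
\item For each class $i$ and each $P\in\W_{s+1}$ there is a \emph{reserve item} of class
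$i$ with path $P$. Its weight is that of the long items of stage $s$ and class $i$ that
contain $P$. We omit it if there are no such items.
\end{itemize}
Every edge of a new item is used by an old item of the same class, so the base modes remain
valid. At most $\Gamma_s$ new items of stage $s$ meet any window of $\W_{s+1}$. In
particular, each edge is used by at most $\Gamma$ items of $I^*$.

\begin{lemma}\label{lem:simple}
$\LP(I^*,y^*)\le(1+\eps)r$.
\end{lemma}
\begin{proof}
Let $K_s$ be the weighted instance consisting of all reserve items and all middle items,
where each middle item of the stages $1,\dots,s$ has been prolonged to the path $P_X$ of
its type. Put $r_s:=(1+s\eps/R)r$, so that $r\le r_s\le2r$. We show by induction that
$\LP(K_s)\le r_s$. This suffices, because $I^*$ arises from $K_R$ by merging items with
equal paths and classes.

For $s=0$, take a tight fractional packing of $(I,y)$. Split each slot of a long item of
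stage $t$ into the windows of $\W_{t+1}$ that it contains, and delete the rest of it.

Now let $s\ge1$ and number the windows of $\W_{s+1}$ from left to right. For an offset
$o\in\{1,\dots,A\}$, cut the path before every window whose number is $o$ modulo $A$. Call
the resulting pieces \emph{zones}. Take $K_{s-1}$ with all weights divided by $A$, and
discard the middle items of stage $s$ that do not lie in one zone. The LP value is then at
most $r_{s-1}/A$. Every remaining item of a stage $t\ge s$ lies in one zone.

We apply Lemma~\ref{lem:prolong} to one zone $Z$ after another, with the parameters $N_s$
and $\alpha$ and the bound $r_{s-1}/A$. The movable items are the items in $Z$ of the
stages $t\ge s$. The marked items are the middle items of stage $s$ among them, and their
targets are the paths of their types. The four conditions hold:
\begin{enumerate}
\item[(i)] follows from Lemma~\ref{lem:types}(a).
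\item[(ii)] A fixed item that meets $Z$ belongs to a stage $t<s$, and its path is that of
an item of $I^*$. The zone meets at most $A$ windows of $\W_{t+1}$. So there are at most
$A\sum_{t<s}\Gamma_t$ such paths.
\item[(iii)] Each marked item uses one of the at most $A$ anchors of stage $s$ in $Z$.
\item[(iv)] follows from Lemma~\ref{lem:types}(b), since $\eta_sr/A\le\eta_sr_{s-1}/A$.
\end{enumerate}
The weight lost in different zones lies on different edges. So for each offset it has load
at most $\alpha r_{s-1}/A$.

Adding up over the offsets, we obtain a fractional packing of part of $K_s$ whose
coefficients sum to at most $r_{s-1}$. The weight lost in Lemma~\ref{lem:prolong} has load
at most $2\alpha r$. A middle item of stage $s$ is discarded for fewer than $2B$ offsets,
and the prolonged middle items of stage $s$ have load at most
$\kappa r+\eta_sr\le2\kappa r$. So the discarded weight has load at most $4\kappa Br/A$.
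By Lemma~\ref{lem:load},
\[
\LP(K_s)\le r_{s-1}+\kappa\big(2\alpha r+4\kappa Br/A\big)\le r_{s-1}+\eps r/R=r_s.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:flow}
There is a constant $C_1=C_1(\kappa,q,\eps)$ such that for every $D\ge0$ we can compute at
most $(1+\eps)r+C_1(D+1)$ layouts in which each item $j\in I^*$ has at least $y^*_j+D$
slots of its own.
\end{lemma}
\begin{proof}
A \emph{state} at an edge $e$ is a multiset of pairs $(j,\mu)$, where $j\in I^*$ uses $e$
and $\mu$ is a mode of its class, such that the modes are feasible at $e$. There are at
most $Q:=(\kappa\Gamma+1)^\kappa$ states at each edge. Join a state at $e$ by an arc to a
state at the next edge if the two agree on all items that use both edges. Add a source
before the first edge and a sink after the last.

The source--sink paths correspond to the layouts in which every slot has a label and the
path of its label. The mass of the slots labeled $j$ is a linear function of the flow on
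the at most $Q^2$ arcs that enter the states at the first edge of $j$. Its coefficients lie
in $[0,\kappa]$. So we can compute an optimal fractional packing of $(I^*,y^*)$ as a flow,
by linear programming.

By the integrality of network flows, we can round this flow to an integral one, changing
its value and the flow on each arc by less than $1$. Decompose it into paths. By
Lemma~\ref{lem:simple} we get at most $(1+\eps)r+1$ layouts, in which item $j$ has at least
$y^*_j-\kappa Q^2$ slots.

The items of $I^*$ in one class can be split into $\Gamma$ edge-disjoint sets. With the
base modes, this gives $\kappa\Gamma$ layouts that contain one slot for every item. We add
$\lceil\kappa Q^2+D\rceil$ copies of each of them.
\end{proof}

\subsection{Packing the items}

We partition $I$ into \emph{groups}. Each type is a group. For each stage and each class,
the long items of that stage and class form a group. Each edge is used by items of at most
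$\Gamma$ groups.

We will pack the items not only for the weights $y$, but for all weights that are not much
larger on any group. Call $x$ \emph{$D$-dominated} if $0\le x_j\le\min\{1,qy_j\}$ for all
$j$, and the $x$-load of each group on each edge is at most its $y$-load plus $D$.

\begin{lemma}\label{lem:pack}
Let $x$ be $D$-dominated. Given the layouts of Lemma~\ref{lem:flow} and at most
$\kappa\lceil4\theta r+D\rceil$ further layouts, we can compute an integral packing of
$(I,x)$.
\end{lemma}
\begin{proof}
We ignore the items with $x_j=0$. The items of a type $X$ have a common edge, so
$x(X)\le y(X)+D$. Hence $x(X)$ is at most the number of slots of the corresponding item of
$I^*$. We put the items of $X$ one by one into such a slot whose total weight is still
below $1$.

It remains to pack the long items. We treat each class separately, so fix a class. Consider
the layout whose slots are the maximal subpaths on which the base mode is feasible, each
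with the base mode. Every item of the class lies in one of these subpaths. We may therefore
treat this layout as a single slot that covers the whole path. We add
$\lceil4\theta r+D\rceil$ such \emph{extra slots}.

The \emph{pool} of stage $s$ consists of the extra slots and the slots of the reserve items
of the stages before $s$. For a slot $S$ and a window $W$, let $\ell(S,W)$ be the maximum
load on an edge of $W$ of the items that are in $S$ at the start of stage $s$. We show by
induction that every $W\in\W_s$ satisfies
\begin{equation}\label{eq:spare}
\sum_{S\text{ in the pool},\ S\supseteq W}\max\{0,\,1-\ell(S,W)\}\ \ge\
4\theta r+D-(s-1)(q+1)\beta r .
\end{equation}
For $s=1$ this holds because of the extra slots. For $s\le R$ the right-hand side is at
least $3\theta r+D$.

In stage $s$ we process the long items in $W$ in the order of their first edges. Let $j$ be
the next one and let $f$ be its first edge. We put $j$ into a slot $S\supseteq W$ of the
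pool for which $\ell(S,W)$, plus the weight of the items of stage $s$ already in $S$ that
use $f$, is less than $1$. Such a slot exists by \eqref{eq:spare}, because the long items
of this stage and class have $x$-load less than $3\theta r+D$. Every previously placed item
of stage $s$ that meets $P_j$ uses $f$. So afterwards the load in $S$ is less than $1+x_j$
on every edge of $P_j$.

Now let $P\in\W_{s+1}$ be contained in $W$. Among the long items of this stage and class,
let $F$ be the set of those that contain $P$, and let $F'$ be the set of the others that
meet $P$. The old pool contributes to the sum \eqref{eq:spare} for $P$ at least the sum for
$W$ minus $x(F)+x(F')$. By Lemma~\ref{lem:stages}(a) we have $x(F')\le q\beta r$. Comparing
the loads on one edge of $P$ gives $x(F)\le y(F)+\beta r+D$.

If $F$ is nonempty, the reserve item of stage $s$ for $P$ has at least $y(F)+D$ slots. They
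are empty, they contain $P$, and they now join the pool. So, whether or not $F$ is empty,
the sum for $P$ is at least the sum for $W$ minus $(q+1)\beta r$. This proves
\eqref{eq:spare} for $s+1$.
\end{proof}

Since $4\kappa\theta=4\eps$, Lemmas~\ref{lem:flow} and~\ref{lem:pack} give our rounding
theorem.

\begin{theorem}\label{thm:rounding}
For all $\kappa,q\in\mathbb N$ and $\eps\in(0,1)$ there is a constant $C$ such that the
following holds. We are given a slot system with parameter $\kappa$, items $I$ with
positive weights $y$, and $r\ge\LP(I,y)$. Then we can partition $I$ into groups, each
within one class, such that each edge is used by items of at most $C$ groups. Moreover, for
every $D\ge0$ and every $D$-dominated $x$, we can compute an integral packing of $(I,x)$
with at most $(1+5\eps)r+C(D+1)$ layouts. The running time is bounded by a fixed polynomial
in $C$, $D$, $r$, and the input size.
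\end{theorem}

The assumption $r\ge\LP(I,y)$ is needed only for the bound on the number of layouts. The
algorithm returns a valid integral packing within the same time whenever the load of
$(I,y)$ is at most $\kappa r$.

\section{General Case}\label{sec:general}

We now treat \rufp and \rsap with arbitrary capacities. Let $\eps$ be sufficiently small,
with $\Lambda:=1/\eps$ an integer. In this section $O(\cdot)$ hides only absolute
constants.

We round all demands up to powers of $1+\eps$ and multiply all capacities by $1+\eps$. The
rounds of an optimal solution remain feasible; in \rsap we multiply the heights by
$1+\eps$. From now on $d_j$, $c_e$, and $b_j$ denote the new values.

\subsection{Variants and bands}

The \emph{scale} of job $j$ is $\lfloor\log_\Lambda b_j\rfloor$. A \emph{variant} is a pair
$(o,t)\in\{1,\dots,\Lambda\}^2$. Its \emph{bands} are the maximal runs of consecutive
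integers that are not congruent to $o$ modulo $\Lambda$. For a band with smallest element
$s$, put
\[
U:=\Lambda^s,\qquad U^+:=\Lambda^{s+\Lambda-1},\qquad\sigma:=\eps^{9t+1}U,\qquad
\hat c_e:=\min\{c_e,2U^+\}.
\]
A job whose scale lies in the band has $U\le b_j<U^+$. The next band has $U^+/\eps$ in
place of $U$. We call such a job \emph{large} if $d_j>\sigma/\eps$, and \emph{small} if
$d_j\le\eps^8\sigma$.

The variant \emph{accepts} a job if its scale lies in a band and it is large or small
there. A job lies in a band for $\Lambda-1$ values of $o$. For each of them, there is at
most one $t$ for which it is neither large nor small. So at least $q:=(\Lambda-1)^2$
variants accept it. For each job we select exactly $q$ of them.

For every variant and every band we define a slot system and a set of items. The items are
the jobs of the band that selected the variant. Each large demand value forms a class, and
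its jobs have weight $w_j:=1$. The small jobs form one further class and have weight
$w_j:=d_j/\sigma$.
\begin{itemize}
\item In \rufp each class has one mode. Its \emph{size} is the demand for a large class,
and $\sigma$ for the small class. A multiset is feasible at $e$ if its total size is at
most $\hat c_e+\sigma$.
\item In \rsap we divide the vertical axis into \emph{rows} $[a\sigma,(a+1)\sigma)$ for
$a=0,1,\dots$. A mode of the class with demand $d$ is a run of $\lceil d/\sigma\rceil$
consecutive rows, and a mode of the small class is a single row. We use only the rows below
$3U^+$. A multiset is feasible at $e$ if its modes are pairwise disjoint and lie below
$(1+3\eps)\hat c_e$.
\end{itemize}
These are slot systems whose parameter $\kappa$ is bounded by a function of $\eps$. The
families $\F_e$ are nested because they grow with $\hat c_e$. The base mode is the only
mode in \rufp and the lowest mode in \rsap. It is feasible where required, because
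$d_j\le\hat c_e$ and $\sigma\le\eps\hat c_e$ for all $e\in P_j$.

\begin{lemma}\label{lem:tolp}
Each of these instances satisfies $\LP(I,w)\le\OPT$.
\end{lemma}
\begin{proof}
Consider the jobs of $I$ in one round of an optimal solution. It suffices to give a
fractional packing of them whose coefficients sum to $1$.

In \rufp, their total demand on an edge $e$ is at most $\hat c_e$. Indeed, take the nearest
edge of capacity less than $U^+$ at or to the left of $e$, and the nearest one at or to the
right of $e$. Each of the jobs on $e$ uses one of these two edges. Now let $u_e$ be the
$w$-load of the small jobs on $e$, rounded up. By Lemma~\ref{lem:tu}(a), their weights are
a convex combination of sets with at most $u_e$ members on each $e$. Each such set together
with the large jobs gives a layout.

In \rsap, each of the jobs lies below $\hat c_e$ on all of its edges $e$, because
$b_j<U^+$. Stretch the packing vertically by the factor $1+2\eps$. The interval of a large
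job now has length more than $d_j+2\sigma$. So it contains $\lceil d_j/\sigma\rceil$
consecutive rows, which we take as its mode.

Assign each small job to the row that contains the bottom of its stretched interval. This
row lies below $(1+3\eps)\hat c_e$ on each of its edges $e$. It is not in the mode of any
large job with which it shares an edge. The stretched intervals of the small jobs of one
row on one edge are disjoint. So their demands sum to at most
$\sigma/(1+2\eps)+\eps^8\sigma\le\sigma$, which means that their $w$-load is at most $1$.
By Lemma~\ref{lem:tu}(a), the weights in each row are a convex combination of edge-disjoint
sets. Choosing one such set for each row independently and adding the large jobs gives the
required layouts.
\end{proof}

\begin{lemma}\label{lem:fromlp}
Fix a variant, and let each job of its bands have weight $w_j$ or $0$. Suppose that every
band has an integral packing with at most $k$ layouts. Then we can p ack the jobs of
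positive weight into $k$ rounds with capacities $(1+O(\eps))c_e$.
\end{lemma}
\begin{proof}
Consider one layout of one band. The jobs in a slot of a large class are edge-disjoint. The
jobs in a slot of the small class have total demand less than $(1+\eps^8)\sigma$ on every
edge. So in \rufp the total demand on each edge $e$ is at most $(1+O(\eps))\hat c_e$.

In \rsap, Theorem~\ref{thm:dsa} packs the jobs of each small slot within height
$(1+O(\eps))\sigma$. After stretching the layout by this factor, every job lies below
$(1+O(\eps))\hat c_e$ on all of its edges. In both problems this bound is at most $3U^+$.

We merge the $i$-th rounds of all bands. In \rufp, consider an edge $e$ and the highest
band that uses it. That band has $U\le c_e$. The lower bands add at most
$3\eps U(1+\eps+\eps^2+\cdots)\le4\eps c_e$.

In \rsap we lift the jobs of each band by $4\eps U$, which is at most $4\eps c_e$ on all of
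their edges. They then lie between the heights $4\eps U$ and $4U^+$. The next band starts
at height $4\eps\cdot U^+/\eps=4U^+$, so different bands do not overlap.
\end{proof}

\subsection{Distributing the jobs over the variants}

Assume for now that we know $\OPT$, and put $r:=\OPT/q$. In the instance of each variant
and band we use the weights $y:=w/q$. By Lemma~\ref{lem:tolp} we have $\LP(I,y)\le r$. We
compute the groups of Theorem~\ref{thm:rounding} for all of these instances. Each job now
lies in $q$ groups, one for each selected variant. We call this set of groups its
\emph{signature}.

Consider the jobs with a given signature and a given demand. We split them into $q$ parts
by Lemma~\ref{lem:tu}(c), and \emph{assign} one part to each of their $q$ variants. In the
instance of a variant and band, let $x_j:=w_j$ if $j$ is assigned to this variant, and
$x_j:=0$ otherwise.

\begin{lemma}\label{lem:dom}
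In each instance, $x$ is $D$-dominated for $D:=2^{2\Lambda^2C}$.
\end{lemma}
\begin{proof}
Clearly $x_j\le\min\{1,qy_j\}$. Fix a group and an edge $e$. The band of the instance
intersects at most two bands of each variant. Hence the jobs of the group that use $e$ lie
in at most $2\Lambda^2C$ groups altogether, and they have at most $D$ signatures.

For one signature and one demand, the $x$-load on $e$ exceeds the $y$-load by at most the
weight $w_j$ of one job. A group in a large class has only one demand. In the small class,
the distinct weights are terms of a geometric sequence, and their sum is at most
$\eps^8(1+1/\eps)\le1$. So each signature contributes an excess of at most $1$.
\end{proof}

By Theorem~\ref{thm:rounding} and Lemma~\ref{lem:fromlp}, the jobs assigned to one variant
can be packed into $(1+5\eps)r+C(D+1)$ rounds. Every job is assigned to one of the
$\Lambda^2$ variants. So the total number of rounds is at most
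\[
\frac{\Lambda^2}{(\Lambda-1)^2}(1+5\eps)\,\OPT+\Lambda^2C(D+1)=(1+O(\eps))\,\OPT+O_\eps(1).
\]
Each variant has at most $n$ bands that contain a job. Since we do not know $\OPT$, we try
all values $1,\dots,n$. We skip a value if some instance has load more than $\kappa r$, and
we return the best solution found. Rescaling $\eps$ gives our main theorem.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is a deterministic algorithm that packs any instance of \rufp or
\rsap with arbitrary edge capacities into at most $(1+\eps)\OPT+O_\eps(1)$ rounds with
capacities $(1+\eps)c_e$. Its running time is a computable function of $\eps$ times a fixed
polynomial in the input size.
\end{theorem}

\section{Algorithms without Resource Augmentation}\label{sec:exact}

We first observe that the hardness result of~\cite{KKW} needs unbounded capacities.

\begin{corollary}
For every fixed $c_{\max}$, \rufp and \rsap have an APTAS on instances whose capacities are
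at most $c_{\max}$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main} with $\eps<1/c_{\max}$, so that
$\lfloor(1+\eps)c_e\rfloor=c_e$. The demands are integers, so in \rufp the rounds obey the
original capacities. In \rsap we round all heights down to integers, which keeps the jobs
disjoint.
\end{proof}

Now suppose that all capacities are equal, and scale them to $1$. We use the following
bound of Lee and Lee~\cite{LL}: if positive numbers $d_j$ sum to at most $1$, then
$\sum_j1/\lfloor1/d_j\rfloor\le T_\infty=1.69103\ldots$

\begin{theorem}
For every $\eps>0$ there are asymptotic $(T_\infty+\eps)$-approximation algorithms for
\rufp and \rsap with uniform edge capacities.
\end{theorem}
\begin{proof}
Let $\eps$ be small, and put $L:=1/(1+c_0\eps)$ and $\sigma:=L-\eps^8$. A job with
$d_j>\eps^8$ gets class $i=\lfloor1/d_j\rfloor$ and weight $y_j:=1$. Class $i$ has $i$
modes, namely the intervals $[(a-1)/i,a/i)$ for $a=1,\dots,i$. The other jobs form a class
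with one mode, and they have weight $y_j:=d_j/\sigma$. On every edge, the feasible
multisets are the sets of distinct modes of a single class.

Give each job the weight $y_j$ divided by the number of modes of its class, and let $r$ be
the load of these weights. Each of them is at most $1/(\sigma\lfloor1/d_j\rfloor)$, so
$r\le T_\infty\OPT/\sigma$. This holds for the optimum of either problem.
Lemma~\ref{lem:tu}(b) writes these weights as a combination of edge-disjoint sets. Each
such set gives a layout in which every job labels one slot for each mode of its class.
Hence $\LP(I,y)\le r$.

Apply Theorem~\ref{thm:rounding} with $q=1$, $D=0$, and $x=y$. We get $(1+5\eps)r+C$
layouts. A job of class $i$ fits into the interval given by the mode of its slot. The jobs
in a slot of the remaining class have demands at most $\eps^8\le\eps^7L$ and total demand
less than $L$ on each edge. By Theorem~\ref{thm:dsa} they fit into height $1$. So each
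layout yields a round of \rsap, and hence also of \rufp. Rescaling $\eps$ completes the
proof.
\end{proof}

\end{document}
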